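# A short proof of existence and uniqueness of multi-solitons for the Zakharov–Kuznetsov equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a new proof of Valet's theorem on the existence, uniqueness and smoothness of multi-solitons for the Zakharov–Kuznetsov equation in dimensions 2 and 3 and the modified equation in dimension 2. One comparison estimate gives both existence and uniqueness. Its proof uses no modulation and no spectral information on the linearized operator, and it treats the critical and subcritical cases together. Apart from its decay, the only property of the ground state that we need is that it minimizes the energy at fixed mass.

## 1. Introduction

Let $(d,p)\in\{(2,2),(2,3),(3,2)\}$. We consider real solutions of

$$\partial_tu+\partial_1(\Delta u+u^p)=0,\qquad x\in\mathbb R^d. \tag{1}$$

Let $Q\in H^1$ be the positive radial solution of $-\Delta Q+Q=Q^p$, and let $Q_c(x)=c^{1/(p-1)}Q(\sqrt c\,x)$. Fix speeds $0<c_1<\dots<c_K$, shifts $y_k\in\mathbb R^d$, and signs $\sigma_k=\pm1$, with $\sigma_k=1$ if $p=2$. Put

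$$R_k(t,x)=\sigma_kQ_{c_k}(x-c_kte_1-y_k),\qquad R=\sum_{k=1}^KR_k,\qquad \delta_*=\min_{k<K}\sqrt{c_k}\,(c_{k+1}-c_k),$$

with $\delta_*=\infty$ if $K=1$. We write $\|\cdot\|_s$ for the $H^s$ norm.

**Theorem.** *There are $T_0$ and a solution $R^*\in C^\infty([T_0,\infty)\times\mathbb R^d)$ of (1), continuous in time with values in every $H^s$, with the following properties.*

*(a) For all $0<\delta<\delta_*$ and $s\ge0$ there is a constant $A_{s,\delta}$ such that*
$$\|R^*(t)-R(t)\|_s\le A_{s,\delta}\,e^{-\delta t}\qquad\text{for all }t\ge T_0.$$

*(b) If $u\in C([T_1,\infty);H^1)$ is a solution and $\|u(t)-R(t)\|_1\to0$ as $t\to\infty$, then $u(t)=R^*(t)$ for all $t\ge\max(T_0,T_1)$.*

### Previous work

The theorem is due to Valet [17]. He states the rate $\delta\le\sigma_0^{3/2}/8$, where $\sigma_0=\min(c_1,c_2-c_1,\dots,c_K-c_{K-1})$. His work extends Martel's theorem [12] for the generalized KdV equations. Later papers treat asymptotic stability and collisions [15, 16], but I know of no other proof of the theorem.

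The proof in [17] has four parts.

1. An $H^1$ estimate, based on modulation, monotonicity of local masses and energies, and coercivity of the linearized operator. This needs the kernel of that operator and, in the critical case $(2,3)$, an extra modulation parameter and the negative eigenfunction.
2. Two further bootstraps, in $H^4$ and in $H^s$.
3. A compactness lemma in $L^2$.
4. Uniqueness in two stages. Part 1 is repeated to show that every multi-soliton converges exponentially. The difference of two multi-solitons is then estimated with a new functional, a new decomposition and a second coercivity inequality.

### What is new

Proposition 2 replaces parts 1 and 4. It bounds the distance between a solution and an approximate solution $U$ by the error that $U$ leaves in the equation. The choice $U=R$ gives existence, and the choice $U=R^*$ gives uniqueness.

The new idea is to estimate the gradient of the energy in place of the distance to the family of solitons. A nonnegative function $\Phi$ with bounded second derivative satisfies $|\nabla\Phi|^2\le C\Phi$, however degenerate its minimum is. So an almost minimizer of the energy almost solves the travelling wave equation, and under (1) it evolves almost by translation. Its limit at the final time then identifies it.

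Part 2 becomes one weighted differential inequality and one bootstrap, and part 3 is not needed. As a by-product we obtain every rate below $\delta_*$, and $\delta_*\ge\sigma_0^{3/2}$.

Several ideas are borrowed. Solving backward from large times goes back to Merle [14] and Martel [12]. The functional $H$ below is a variant of those in [12, 17], and its monotonicity is of the kind developed in [13, 1]. Controlling high derivatives by Kato's smoothing effect [6] near the solitons is Valet's idea. The inequality $|\nabla\Phi|^2\le C\Phi$ is classical [4].

## 2. Preliminaries

Besides the Sobolev and Moser inequalities, we use three standard facts.

**(A) Decay** [3]. The function $Q$ is smooth, and $|\partial^\beta Q(x)|\le C_\beta e^{-|x|}$ for every $\beta$.

**(B) The sharp Gagliardo–Nirenberg inequality** [18, 9]. Let $\theta=d(p-1)/2$, so that $\theta\le2$. The functions $Q_c$ maximize
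$$\int|w|^{p+1}\Big/\Big(\|\nabla w\|_0^{\theta}\,\|w\|_0^{p+1-\theta}\Big)$$
over $H^1\setminus\{0\}$.

**(C) The Cauchy problem.** Equation (1) is locally well posed in $H^1$; see [2], [10] and [5] for the three cases respectively. As in [17, Appendix B], *solution* means a solution given by the local Cauchy theory. A solution is determined by its value at one time. Data in $H^\infty=\bigcap_sH^s$ give solutions that are smooth with values in $H^\infty$, and these continue as long as the $H^3$ norm stays bounded. Every solution is, locally in time, a limit in $C_tH^1$ of such smooth solutions.

By the scaling $u\mapsto \ell^{1/(p-1)}u(\ell^{3/2}t,\ell^{1/2}x)$, which preserves the statement of the theorem, **we assume $c_1=2$**.

A prime on a weight $a(t,x_1)$ denotes $\partial_1$. The letter $\kappa$ denotes a positive constant that may change from line to line. Integration by parts gives Kato's identity

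$$-2\int a\,w\,\partial_1\Delta w=\int a'''w^2-\int a'\big(|\nabla w|^2+2(\partial_1w)^2\big). \tag{2}$$

### Weights

Let $\psi(y)=(1+e^y)^{-1}$. Then $-\psi'=\psi(1-\psi)$ and $|\psi''|,|\psi'''|\le|\psi'|$. For $t\ge0$, set $\psi_0=0$, $\psi_K=1$ and

$$\psi_k=\psi\Big(x_1-\frac{c_k+c_{k+1}}2\,t\Big)\quad(1\le k<K),\qquad \phi_k=\psi_k-\psi_{k-1},\qquad \rho=\sum_{k}\psi_k(1-\psi_k).$$

The functions $\phi_1,\dots,\phi_K$ are nonnegative and sum to $1$. We have $|\rho'|\le\rho$ and

$$|\partial_t\phi_k|+|\phi_k'|+|\phi_k''|+|\phi_k'''|\lesssim\rho,\qquad |\phi_k''|\le1-\phi_k,\qquad \sum_k\phi_k(1-\phi_k)\asymp\rho. \tag{3}$$

Indeed, the identity $1-\phi_k=(1-\psi_k)+\psi_{k-1}$ gives the second bound. Together with $\phi_k\le\min(\psi_k,1-\psi_{k-1})$ it also gives $\phi_k(1-\phi_k)\le\rho$. Conversely, $\psi_k(1-\psi_k)=\sum_{i\le k<j}\phi_i\phi_j\le\sum_i\phi_i(1-\phi_i)$.

Define
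$$g=\sum_kc_k^{-1}\phi_k,\qquad h=\sum_kc_k^{-2}\phi_k .$$
Each is a positive constant plus a combination of $\psi_1,\dots,\psi_{K-1}$ with positive coefficients. All speeds are at least $2$, so

$$a\asymp1,\qquad -a'\asymp\rho,\qquad \partial_ta-|a'''|\ge|a'|\qquad\text{for }a\in\{g,h\}. \tag{4}$$

Finally, there is $\gamma_0>0$ such that

$$\Big\|\Big(1-\phi_k+\rho+\sum_{j\ne k}|R_j|\Big)\big(|R_k|+|\partial_1R_k|\big)\Big\|_{L^2\cap L^\infty}\lesssim e^{-\gamma_0t}. \tag{5}$$

To see this, fix a small $\nu>0$. The first factor is exponentially small on the ball $|x-c_kte_1|\le\nu t$, and by (A) the second is exponentially small in $L^2\cap L^\infty$ outside that ball.

## 3. Almost minimizers almost solve the equation

Fix $k$ and write $q=\sigma_kQ_{c_k}$. Define

$$M(w)=\frac12\int w^2,\qquad E(w)=\int\Big(\frac12|\nabla w|^2-\frac{w^{p+1}}{p+1}\Big),\qquad S_k=E+c_kM.$$

Then $S_k'(w)=-\Delta w+c_kw-w^p$, which vanishes at $q$ and its translates. For $w\neq0$ we write

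$$S_k'(w)=\lambda_k(w)\,w+r_k(w),\qquad \lambda_k(w)=\frac{\langle S_k'(w),w\rangle}{\|w\|_0^2}. \tag{6}$$

**Lemma 1.** *If $\|w-q\|_1$ is small enough, then*
$$\kappa\|r_k(w)\|_{-1}^2\le S_k(w)-S_k(q)+C\|w-q\|_1\,|M(w)-M(q)|.$$
*The same holds, with the same constants, for every translate of $q$.*

*Proof.* We first recall why $q$ minimizes $E$ at fixed mass. Let $A=\|\nabla q\|_0^2$ and $B=\frac1{p+1}\int q^{p+1}$. The function $\ell^{d/2}q(\ell\,\cdot)$ has the same mass as $q$ and has energy $\frac12A\ell^2-B\ell^\theta$. This is stationary at $\ell=1$, so $A=\theta B$. If $M(v)=M(q)$ and $\|\nabla v\|_0^2=\ell^2A$, then (B) and $\theta\le2$ give
$$E(v)\ge B\big(\tfrac\theta2\ell^2-\ell^\theta\big)\ge B\big(\tfrac\theta2-1\big)=E(q).$$

Let $\pi(w)=\|q\|_0\,w/\|w\|_0$ and $\Phi=S_k\circ\pi-S_k(q)$. Then $\Phi\ge0$ and $\Phi'(q)=0$. On an $H^1$ ball around $q$, the second derivative of $\Phi$ is bounded by some $L$. Let $\nabla\Phi$ denote the $H^1$ gradient. For $v$ near $q$, Taylor's formula gives
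$$0\le\Phi\big(v-L^{-1}\nabla\Phi(v)\big)\le\Phi(v)-\frac1{2L}\|\Phi'(v)\|_{-1}^2 .$$
At $v=\pi(w)$ the chain rule gives $\Phi'(v)=r_k(v)$. Hence
$$\|r_k(v)\|_{-1}^2\le2L\big(S_k(v)-S_k(q)\big).$$

It remains to replace $v$ by $w$. With $\mu=|M(w)-M(q)|$ we have $\|v-w\|_1\lesssim\mu\lesssim\|w-q\|_1$. The maps $S_k',r_k:H^1\to H^{-1}$ are Lipschitz near $q$, and $S_k'(q)=0$. So both $|S_k(v)-S_k(w)|$ and $\|r_k(v)-r_k(w)\|_{-1}^2$ are $O(\|w-q\|_1\,\mu)$. ∎

## 4. The comparison estimate

**Proposition 2.** *Let $0<\gamma\le\gamma_0$. Let $U$ be a $C^1$ function of large $t$ with values in $H^\infty$, such that*
$$\|U-R\|_{L^\infty}+\|\nabla_{t,x}(U-R)\|_{L^\infty}\lesssim e^{-\gamma t},$$
*and put $f=\partial_tU+\partial_1(\Delta U+U^p)$. There are $\alpha>0$ and $T$ with the following property.*

*Let $I=[t_0,t_1)$, where $T\le t_0<t_1\le\infty$. Let $u$ be a solution on $I$ such that $\|u-U\|_1\le\alpha$ on $I$ and $\|u(t)-U(t)\|_1\to0$ as $t\to t_1$. Then*
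$$\sup_{t\in I}\|u(t)-U(t)\|_1\le\sup_{t\in I}e^{\gamma t}\|f(t)\|_1 .$$

*Proof.* Put
$$z=u-U,\qquad m=\sup_I\|z\|_1\le\alpha,\qquad \varepsilon=\varepsilon(t)=e^{-\gamma t}.$$
Suppose that the conclusion fails. Then $m>0$ and $\|f\|_1\le\varepsilon m$ on $I$. We shall prove that, if $\alpha$ is small,

$$\|z(t)\|_1^2\le C\varepsilon(t)^{1/6}m^2\qquad\text{on }I. \tag{7}$$

All constants are independent of $u$, $I$, $\alpha\le1$ and large $T$. So (7) contradicts the definition of $m$ once $T$ is large.

**Notation and elementary bounds.** Define the polynomials
$$N(U,z)=(U+z)^p-U^p,\qquad F(U,z)=\int_0^zN(U,\zeta)\,d\zeta,\qquad G=\partial_UF=N-pU^{p-1}z .$$
Their arguments are $(U,z)$ unless shown. The equation for $z$ is
$$\partial_tz+\partial_1(\Delta z+N)=-f.$$
With $P=|Uz|+|z|^p$ we have $|N|\lesssim P$ and $|F|\lesssim|z|P$. Since $H^1\subset L^{2p}$, we also have $\|P\|_0\lesssim m$ and $\int|G|\lesssim m^2$.

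By (5) and the hypothesis on $U$, the functions

$$\rho U,\qquad \phi_kU^i-\phi_k^jR_k^i\ \ (1\le i,j\le p),\qquad \phi_k^2\,\partial_1U-\partial_1R_k,\qquad h\,\partial_tU+g\,\partial_1U \tag{8}$$

are all $O(\varepsilon)$ in $L^\infty$. Here we use $\phi_l\le1-\phi_k$ for $l\ne k$. For the last function, note that $h\,\partial_tR+g\,\partial_1R=\sum_k(g-c_kh)\partial_1R_k$ and $|g-c_kh|\lesssim1-\phi_k$.

The size of $z$ between the solitons is measured by
$$D(t)=\int\rho\,(|\nabla z|^2+z^2),\qquad J(t)=\int_t^{t_1}D .$$
Since $|\rho'|\le\rho$, we have $\|\sqrt\rho\,z\|_1^2\lesssim D$. The Hölder and Sobolev inequalities and (8) give

$$\int\rho\,z^{2p}\le\|\sqrt\rho\,z\|_{L^{2p}}^2\|z\|_{L^{2p}}^{2p-2}\lesssim m^2D,\qquad \int\rho P^2\lesssim m^2D+\varepsilon m^2. \tag{9}$$

**Step 1: monotonicity.** Let
$$H=\int\Big(\frac g2\,z^2+\frac h2\,|\nabla z|^2-hF\Big),\qquad \mu_k=\int\Big(R_kz+\frac12\phi_k^2z^2\Big).$$
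We claim that

$$\frac{dH}{dt}\ge\kappa D-C\varepsilon m^2,\qquad \Big|\frac{d\mu_k}{dt}\Big|\lesssim D+\varepsilon m. \tag{10}$$

We compute for smooth $u$, using only $\|z\|_1\le2m$ and $\|f\|_1\le\varepsilon m$. The quantities $H$, $\mu_k$ and $D$ are continuous on $H^1$. So by (C) the time-integrated form of (10), which is all we need, holds for every solution.

For a weight $a$, identity (2) and $\partial_1F=N\partial_1z+G\,\partial_1U$ give

$$\begin{aligned}\frac d{dt}\int\frac a2z^2={}&\frac12\int\Big[(\partial_ta+a''')z^2-a'\big(|\nabla z|^2+2(\partial_1z)^2\big)\Big]\\&+\int a'(zN-F)-\int a\,\partial_1U\,G-\int azf .\end{aligned} \tag{11}$$

Let $Y=\Delta z+N$. In the derivative of the rest of $H$, the term $-\partial_1Y$ of $\partial_tz$ contributes $\int(hY+h'\partial_1z)\,\partial_1Y$. Integrating this by parts, we get

$$\begin{aligned}\frac d{dt}\int h\Big(\frac12|\nabla z|^2-F\Big)={}&\frac12\int\Big[\partial_th\,|\nabla z|^2+h'''(\partial_1z)^2-h'\big(Y^2+2|\nabla\partial_1z|^2\big)\Big]\\&-\int\big[\partial_th\,F+\partial_1(h'\partial_1z)N\big]-\int h\,\partial_tU\,G-\int h(\nabla z\cdot\nabla f-Nf).\end{aligned} \tag{12}$$

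Add (11), with $a=g$, to (12), and group the four integrals on each right side in order.

- By (4), the first integrals sum to at least $\kappa\tilde D$, where $\tilde D=D+\int\rho\,(\partial_1^2z)^2$.
- The second integrals are bounded by $C\int\rho\,(|z|+|\partial_1z|+|\partial_1^2z|)P$. By Young's inequality and (9), this is at most $\frac\kappa2\tilde D+Cm^2D+C\varepsilon m^2$.
- The third integrals sum to $-\int(g\,\partial_1U+h\,\partial_tU)G$, which is $O(\varepsilon m^2)$ by (8).
- The integrals containing $f$ are $O(\varepsilon m^2)$.

For small $\alpha$ this proves the first half of (10).

Next, $(\Delta-c_k+pR_k^{p-1})\partial_1R_k=0$. Together with (5) this gives
$$\frac d{dt}\int R_kz=\int\partial_1R_k\,\big[G+p(U^{p-1}-R_k^{p-1})z\big]-\int R_kf=\int\partial_1R_k\,G+O(\varepsilon m).$$
Add (11) with $a=\phi_k^2$. By (8), the two terms containing $G$ cancel up to $O(\varepsilon m^2)$. By (3) and (9), the other terms of (11) are $O(D+\varepsilon m^2)$. This proves the second half of (10).

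Both $H$ and $\mu_k$ tend to $0$ as $t\to t_1$. Integrating (10), we find that $J$ is finite and

$$H+\kappa J\le C\varepsilon m^2,\qquad |\mu_k|\lesssim J+\varepsilon m. \tag{13}$$

**Step 2: each piece is an almost minimizer.** Let $w_k=R_k+\phi_kz$. Since $S_k'(R_k)=0$,
$$S_k(w_k)-S_k(R_k)=\int\Big(\frac12|\nabla(\phi_kz)|^2+\frac{c_k}2\phi_k^2z^2-F(R_k,\phi_kz)\Big).$$
Also $\int|\nabla(\phi_kz)|^2=\int(\phi_k^2|\nabla z|^2-\phi_k\phi_k''z^2)$. The definitions of $g$ and $h$ therefore give

$$\begin{aligned}H=\sum_kc_k^{-2}\Big\{&S_k(w_k)-S_k(R_k)+\frac12\int\phi_k\big[(1-\phi_k)(|\nabla z|^2+c_kz^2)+\phi_k''z^2\big]\\&-\int\big[\phi_kF(U,z)-F(R_k,\phi_kz)\big]\Big\}.\end{aligned}$$

By (3) and $c_k\ge2$, the integrals on the first line contribute at least $\kappa D$.

In the last integral, expand $F$ into monomials $U^iz^j$, where $j\ge2$. Those with $i\ge1$ contribute $O(\varepsilon m^2)$, by (8). The remaining one contributes $O(\int\rho|z|^{p+1})=O(mD)$, by (3), (9) and Cauchy–Schwarz. For small $\alpha$ we obtain
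$$H\ge\sum_kc_k^{-2}\big(S_k(w_k)-S_k(R_k)\big)+\kappa D-C\varepsilon m^2 .$$

By (5), $M(w_k)-M(R_k)=\mu_k+O(\varepsilon m)$. Lemma 1 and (13) now yield
$$J+D+\sum_k\|r_k(w_k)\|_{-1}^2\lesssim\varepsilon m^2+m(J+\varepsilon m).$$
For small $\alpha$ the term $mJ$ is absorbed on the left, so

$$D+\sum_k\|r_k(w_k)\|_{-1}^2\lesssim\varepsilon m^2. \tag{14}$$

**Step 3: each piece moves almost by translation.** Fix $k$. The equations for $R_k$ and $z$ give
$$\partial_tw_k+\partial_1(\Delta w_k+w_k^p)=(\partial_t\phi_k)z+[\partial_1\Delta,\phi_k]z+\phi_k'N+\partial_1\big(N(R_k,\phi_kz)-\phi_kN\big)-\phi_kf .$$
The commutator is a combination of terms $\partial^\beta(\phi_k^{(j)}z)$ with $|\beta|\le2$ and $1\le j\le3$. Expanding $N$ into monomials as in Step 2, we see that the right side has $H^{-2}$ norm at most
$$C\big(\|\rho z\|_0+\|\rho P\|_0+\varepsilon m\big)\lesssim\varepsilon^{1/2}m,$$
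by (9) and (14).

Let $W(t,x)=w_k(t,x+c_kte_1+y_k)$ and $q=\sigma_kQ_{c_k}$. Then $\|W-q\|_1\lesssim m$, and $W(t)\to q$ in $H^1$ as $t\to t_1$. The equation above says that $\|\partial_tW-\partial_1S_k'(W)\|_{-2}\lesssim\varepsilon^{1/2}m$. By (6) and (14),

$$\|\partial_tW-\lambda\,\partial_1W\|_{-2}\lesssim\varepsilon^{1/2}m, \tag{15}$$

where $\lambda(t)=\lambda_k(W(t))$ is continuous.

Write $\tau_\xi w=w(\cdot-\xi e_1)$. Fix $t\in I$ and put $\xi(t')=\int_t^{t'}\lambda$. By (15), the derivative of $t'\mapsto\tau_{\xi(t')}W(t')$ has $H^{-2}$ norm $O(\varepsilon(t')^{1/2}m)$. Integrate from $t$ to a time $t'$ so close to $t_1$ that $\|W(t')-q\|_1\le\varepsilon(t)^{1/2}m$. This gives a number $\xi$, depending on $t$, such that

$$\|W(t)-\tau_\xi q\|_{-2}\lesssim\varepsilon^{1/2}m,\qquad |\xi|\le\int_t^{t_1}|\lambda|. \tag{16}$$

In particular $\|q-\tau_\xi q\|_{-2}\lesssim m$. The $H^{-2}$ and $H^1$ norms of $q-\tau_\xi q$ are both comparable to $\min(1,|\xi|)$, so $\|W(t)-\tau_\xi q\|_1\lesssim m$. The interpolation inequality $\|\cdot\|_0\le\|\cdot\|_{-2}^{1/3}\|\cdot\|_1^{2/3}$ gives

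$$\|W(t)-\tau_\xi q\|_0\lesssim\varepsilon^{1/6}m. \tag{17}$$

**Step 4: the translation is small.** Pair (6) with $q$ and use $S_k'(\tau_\xi q)=0$:
$$\lambda\int Wq=\int(W-\tau_\xi q)(-\Delta q+c_kq)-\int\big(W^p-(\tau_\xi q)^p\big)q-\langle r_k(W),q\rangle .$$
For small $\alpha$ we have $\int Wq\ge\frac12\|q\|_0^2$. By (14) and (17), it follows that $|\lambda(t)|\lesssim\varepsilon(t)^{1/6}m$ for every $t\in I$. Then (16) gives $|\xi|\lesssim\varepsilon^{1/6}m$, and (17) gives
$$\|\phi_kz\|_0=\|W-q\|_0\lesssim\varepsilon^{1/6}m.$$

Summing over $k$, we get $\|z\|_0\lesssim\varepsilon^{1/6}m$. Finally, by the definition of $H$ and (13),
$$\kappa\|z\|_1^2\le H+C\|z\|_0\|P\|_0\le C\varepsilon^{1/6}m^2 .$$
This is (7). ∎

## 5. Higher derivatives

The error that $R$ leaves in (1) is $f_R=\partial_1(R^p-\sum_kR_k^p)$. It vanishes if $K=1$. Otherwise, for every $s$,

$$\|f_R(t)\|_s\le C_se^{-\delta_*t}\qquad(t\ge0). \tag{18}$$

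Indeed, every term contains two different solitons. For $j<k$, (A) and the triangle inequality give
$$|\partial^\beta R_j\,\partial^{\beta'}R_k|\lesssim e^{-\sqrt{c_j}(c_k-c_j)t}\,e^{-(\sqrt{c_k}-\sqrt{c_j})|x-c_kte_1|}.$$

We now use a weight that decreases across each soliton:
$$\eta=1+\sum_k\psi(x_1-c_kt),\qquad \omega=-\eta'>0 .$$
It satisfies $\eta\asymp1$, $\partial_t\eta+\eta'''\ge\omega$ and $|\omega'|\le\omega$. By (A), $|\partial^\beta R|\le C_\beta\,\omega$ for all $\beta$.

**Lemma 3.** *Let $u$ be an $H^\infty$ solution such that $v=u-R$ satisfies $\|v\|_3\le1$. For an integer $s\ge3$, let $X_s=\sum_{|\beta|\le s}\int\eta\,(\partial^\beta v)^2$, so that $X_s\asymp\|v\|_s^2$. Then*
$$-\frac{dX_s}{dt}\le C_s\big(\|v\|_0^2+\|v\|_3X_s+\|f_R\|_sX_s^{1/2}\big).$$

*Proof.* Constants may depend on $s$. Put $I_j=\sum_{|\beta|\le j}\int\omega\,(\partial^\beta v)^2$. The equation for $v$ and (2) give
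$$\frac{dX_s}{dt}\ge I_{s+1}-2\sum_{|\beta|\le s}\int\eta\,\partial^\beta v\;\partial^\beta\big[p\,\partial_1(R^{p-1}v)+\partial_1G(R,v)+f_R\big].$$
The term with $f_R$ is $O(\|f_R\|_sX_s^{1/2})$.

All derivatives of $R^{p-1}$ are $O(\omega)$, so the term with $R^{p-1}v$ is $O(I_s^{1/2}I_{s+1}^{1/2})$. One integration by parts and $|\omega'|\le\omega$ give $I_j^2\lesssim I_{j-1}I_{j+1}$ for $j\ge1$. Hence $I_s^{s+1}\lesssim I_0I_{s+1}^s$. By Young's inequality, this term is at most $I_{s+1}+C\|v\|_0^2$ in absolute value.

The remaining term is handled by the usual energy estimate. Write $\partial_1G(R,v)=B\,\partial_1v+B_0$, where
$$(B,B_0)=(2v,\,0)\ \text{ if }p=2,\qquad (B,B_0)=(6Rv+3v^2,\,3v^2\partial_1R)\ \text{ if }p=3 .$$
Moser's inequalities [11, Lemma 3.4] state that, for $|\beta|\le s$,
$$\|ab\|_s\lesssim\|a\|_{L^\infty}\|b\|_s+\|a\|_s\|b\|_{L^\infty},\qquad \|[\partial^\beta,a]b\|_0\lesssim\|\nabla a\|_{L^\infty}\|b\|_{s-1}+\|a\|_s\|b\|_{L^\infty}.$$
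Since $H^3\subset W^{1,\infty}$, we get $\|B\|_{W^{1,\infty}}\lesssim\|v\|_3$, $\|B\|_s\lesssim\|v\|_s$ and
$$\|B_0\|_s+\|[\partial^\beta,B]\partial_1v\|_0\lesssim\|v\|_3\|v\|_s .$$
The top-order part is
$$2\int\eta B\,\partial^\beta v\,\partial_1\partial^\beta v=-\int\partial_1(\eta B)(\partial^\beta v)^2.$$
So the term with $G$ is $O(\|v\|_3X_s)$. ∎

## 6. Proof of the theorem

**Existence.** Fix $0<\delta<\delta_*$, and choose $\gamma\in(0,\gamma_0]$ with $\delta+\gamma<\delta_*$. Let $\alpha$ and $T$ be given by Proposition 2 for $U=R$. Take $T_0\ge\max(T,1)$ with $T_0^{-2}\le\alpha$. For integers $n>T_0$, let $u_n$ be the smooth solution with $u_n(n)=R(n)$, and put $v_n=u_n-R$.

Suppose that $u_n$ exists on $[t_0,n]$, with $t_0\ge T_0$, and that on this interval

$$\|v_n(t)\|_3\le t^{-2}. \tag{19}$$

Proposition 2 on $[t,n)$ and (18) give $\|v_n(t)\|_1\lesssim e^{-\delta t}$. Since $\|f_R\|_sX_s^{1/2}\le t^{-2}X_s+t^2\|f_R\|_s^2$, Lemma 3 gives
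$$-\frac{dX_s}{dt}\le C_s\big(t^{-2}X_s+e^{-2\delta t}\big),\qquad X_s(n)=0 .$$
By Gronwall's lemma, for every $s$,

$$\|v_n(t)\|_s\le A_se^{-\delta t}\qquad\text{on }[t_0,n], \tag{20}$$

where $A_s$ is independent of $n$, $t_0$ and $T_0$.

Increase $T_0$ so that $A_3e^{-\delta t}\le\frac12t^{-2}$ for all $t\ge T_0$. Then (20) strictly improves (19). By continuity and (C), $u_n$ exists on $[T_0,n]$ and satisfies (20) there for every $s$.

By (20) and the equation, each space-time derivative of $u_n$ is bounded uniformly in $n$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^\infty_{\rm loc}([T_0,\infty)\times\mathbb R^d)$ to a function $R^*$ satisfying (1). By Fatou's lemma, $\|R^*(t)-R(t)\|_s\le A_se^{-\delta t}$ for all integers $s$ and all $t\ge T_0$. The equation then shows that $R^*$ is smooth in time with values in every $H^s$.

**Uniqueness.** By these bounds and the equation, $U=R^*$ satisfies the hypothesis of Proposition 2 with $\gamma=\min(\delta,\gamma_0)$ and $f=0$. Let $u$ be as in (b). Then $\|u(t)-R^*(t)\|_1\to0$, so the proposition applies on $[t_0,\infty)$ for large $t_0$. It gives $u=R^*$ there. By (C), the two solutions agree wherever both are defined.

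In particular, the solutions constructed for different values of $\delta$ agree for large $t$. So one solution $R^*$ and one time $T_0$ satisfy (a) for every $\delta<\delta_*$, after enlarging the constants to cover a compact time interval. ∎
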